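# Balls in groups: a short proof of the fine-scale structure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tessera and Tointon showed that once one ball in a group is comparable to a Lie progression, all larger balls are described by a bounded chain of lattices in virtually nilpotent Lie groups, with sharp bounds on dimension and index. We give a short proof under weaker hypotheses. We show that if such a group is presented by relators of length at most $s$, then its maximal finite normal subgroup has diameter $O(s)$, and its ball of radius $s$ is governed by a convex body in its Mal'cev–Losert completion. The chain then comes from the pigeonhole principle, applied to Hirsch length. We also recover the accompanying growth estimates and the sharp polynomial-volume theorem.

## 1. Introduction

By Gromov's theorem [Gr], a finitely generated group of polynomial growth is virtually nilpotent. Work of Mann [Ma] and Losert [Lo] makes this description canonical. Modulo its maximal finite normal subgroup, such a group is a lattice in a Lie group $F\ltimes N$, where $N$ is simply connected and nilpotent and $F$ is a finite group of order bounded in terms of $\dim N$.

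Tessera and Tointon [TT] proved a version of this at every scale. If one ball is comparable to a Lie progression of dimension $d$, then the larger radii split into at most $d+1$ ranges, on each of which the group looks like such a lattice modulo a small finite subgroup. The aim of this paper is to prove their theorem directly. We use only the classical theory of nilpotent Lie groups and the existence of $F\ltimes N$, which is needed to state the result.

### 1.1. Earlier work

Shalom and Tao [ST] and Breuillard, Green and Tao [BGT] obtained Gromov's conclusion from a bound on the volume of a single ball. Breuillard and Tointon [BT], Tao [Ta] and Tessera and Tointon [TT18] used progressions to control the larger balls. Easo and Hutchcroft [EH] showed by a different method that new relations appear on boundedly many scales, with a bound depending on the number of generators.

The only proof of the full structure theorem that we know of is the one in [TT]. It follows a progression up through the scales, and lowers its dimension whenever it ceases to be proper. This requires the properness theorem of [TT18] and repeated conversions between integral and rational progressions [TT, §§4.3–4.5]. The sharp index is then obtained using coarse covering maps, a quantitative form of Baer's theorem, and the nilpotent Freiman theorem [TT, §§5, 6.1]. Our proof of the main theorem uses none of these.

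### 1.2. Outline of the proof

Let $G[s]$ be the group defined by the relations of $G$ of length at most $s$. We treat each $G[s]$ separately, work in its completion, and construct a progression only at the end.

The group $G[s]$ is, virtually and modulo a finite subgroup, a quotient $\Lambda/K$ of the lattice of the initial progression. The kernel $K$ is normally generated by short elements (Lemma 5.3), and so is coarsely dense in its real span (Lemma 4.6). This bounds the diameter of the maximal finite normal subgroup, and shows that the word metric of $G[s]$ can be read off in the completion (Theorem 5.1).

In the completion, word balls are comparable to convex bodies closed under the Lie bracket (Proposition 4.1). The lattice points of such a body are in turn comparable to a progression generating the *whole* lattice (Proposition 4.2), so no index is lost.

Finally, the diameter bound means that a new relation much longer than $s$ must lower the Hirsch length. This can happen at most $d$ times, which gives the chain (Section 6).

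## 2. Precise statement of results

We use the definitions of [TT]. Throughout, $S$ is a finite symmetric generating set of a group $G$, with $1\in S$. We write $g(d)$ for the largest order of a finite subgroup of $\mathrm{GL}_d(\mathbb Z)$. Constants are effective unless marked with an asterisk.

We identify each simply connected nilpotent Lie group $N$ with its Lie algebra via $\exp$, so that $x^t=tx$. We write $[x,y]$ for the Lie bracket, $(x,y)=x^{-1}y^{-1}xy$ for the commutator, and $(x,y,z)=((x,y),z)$, and so on. For a set $U$, the notation $U^m$ means a product set and $tU$ means a dilate. The lower central series is written $\gamma_w(N)$, and $\operatorname{hdim}N=\sum_w\dim\gamma_w(N)$.

**Definition** (Lie progression). Let $u_1,\dots,u_h$ be a basis of $N$ and let $L_1,\dots,L_h\ge1$. The set
$$\tilde P=P(u;L)=\{u_1^{a_1}\cdots u_h^{a_h}:a_i\in\mathbb Z,\ |a_i|\le L_i\}$$
is a *raw Lie progression in $C$-upper-triangular form* if, for all $i<j$ and all choices of signs,
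$$(u_i^{\pm1},u_j^{\pm1})=u_{j+1}^{a_{j+1}}\cdots u_h^{a_h},\qquad [u_i,u_j]=b_{j+1}u_{j+1}+\dots+b_hu_h\tag{2.1}$$
for some $a_k\in\mathbb Z$ and $b_k\in\mathbb Q$ of absolute value at most $CL_k/L_iL_j$. It is *$q$-rational* if the $b_k$ have denominators at most $q$. Its *lattice* is $\Gamma=\langle u_1,\dots,u_h\rangle$.

Given $H\trianglelefteq E\le G$ and a homomorphism $\pi:\Gamma\to E/H$, the preimage $P\subseteq E$ of $\pi(\tilde P)$ is a *Lie progression*, with *symmetry group* $H$ and *projector* $\pi$. It inherits the adjectives of $\tilde P$, and its dimension, homogeneous dimension and class are those of $N$. Its *injectivity radius* $\operatorname{inj}P$ is the supremum of the $m$ for which $\pi$ is injective on $\tilde P^m$.

**Theorem 2.1** (Losert [Lo]). *A finitely generated virtually nilpotent group $G$ has a maximal finite normal subgroup $T$. There are a simply connected nilpotent Lie group $N$, a finite group $F$ acting faithfully on $N$, and a homomorphism $\theta:G\to\mathcal L=F\ltimes N$ with kernel $T$ and discrete cocompact image, such that $\theta(G)N=\mathcal L$.*

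Losert treats locally compact groups, with $F$ compact. In the discrete case $F$ is finite by Auslander's form of Bieberbach's theorem [Au].

The group $\mathcal L$ is the *Mal'cev–Losert completion* of $G$. Put $G^\circ=\theta^{-1}(N)$ and $\Gamma=\theta(G^\circ)$. A *Mal'cev–Losert progression* is a set $X\theta^{-1}(\tilde P)$, where $\tilde P$ is a raw Lie progression with lattice $\Gamma$ and $X$ is a transversal for $G^\circ$. All our transversals are left transversals containing $1$.

Let $G[s]$ be the group with generators $S$ whose relators are the words of length at most $s$ that are trivial in $G$. Write $\hat S$ for its copy of $S$. The projection $G[s]\to G$ maps $\hat S^{\lfloor s/2\rfloor}$ bijectively onto $S^{\lfloor s/2\rfloor}$. The inverse of this bijection is called the *lift*, and is denoted by a hat.

**Theorem 2.2** (local Mal'cev–Losert completions). *Let $C,d,\eta,n,R\in\mathbb N$. Suppose $Q\subseteq G$ is a Lie progression of dimension at most $d$ in $C$-upper-triangular form such that*
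$$[G:\langle Q\rangle]^2\le n,\qquad Q\subseteq S^{\eta n},\qquad S^{3n}\cap\langle Q\rangle\subseteq(Q\cup Q^{-1})^\eta.\tag{2.2}$$
*Then there are integers $0\le d'\le d$ and $r_0<\dots<r_{d'}$ with $n\le r_0\ll_{C,d,\eta,R}n$, and $O_d(1)$-rational Lie progressions $P_0\subseteq\dots\subseteq P_{d'}\subseteq G$ in $O_d(1)$-upper-triangular form containing $Q$, with the following properties.*

1. *The group $G_i=G[r_i]$ equals $G[2Rr_i]$ and has polynomial growth.*
2. *We have $G_{d'}=G$, and $G_i=G[\Omega_{C,d,\eta,R}(r_{i+1})]$ for $i<d'$.*
3. *We have $[G:\langle P_i\rangle]\le g(\dim P_i)$ and $G=S^{g(\dim P_i)}\langle P_i\rangle$. For every transversal $X_i\subseteq S^{g(\dim P_i)}$ of $\langle P_i\rangle$:*
   - *the lift $\hat X_i\hat P_i$ of $X_iP_i$ to $G_i$ is defined and is a Mal'cev–Losert progression;*
   - *$\hat X_i\hat P_i^m\subseteq\hat S^{mr_i}\subseteq\hat X_i\hat P_i^{O_{C,d,\eta}(m)}$ for all $m\in\mathbb N$;*
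   - *the projection $G_i\to G$ is injective on $\hat X_i\hat P_i^R$.*
4. *We have $\operatorname{inj}P_{d'}=\infty$, and $\operatorname{inj}P_i\le r_{i+1}/r_i\ll_{C,d,\eta,R}\operatorname{inj}P_i$ for $i<d'$.*
5. *We have $d\ge\dim P_0>\dots>\dim P_{d'}$.*

**Remark 2.3.** This contains the main theorem of Tessera and Tointon [TT, Theorem 2.4]. They assume that $XQ^m\subseteq S^{mn}\subseteq XQ^{\eta m}$ for all $m$, where $X$ consists of at most $k$ elements in distinct cosets of $\langle Q\rangle$ and $n\ge n_0(d,k)$.

Under this assumption $[G:\langle Q\rangle]\le k$ and $Q\subseteq S^{2n}$. The unique $x\in X\cap\langle Q\rangle$ satisfies $1\in xQ^\eta$ and $S^{3n}\cap\langle Q\rangle\subseteq xQ^{3\eta}$. Hence (2.2) holds with $4\eta$ in place of $\eta$, on taking $n_0=k^2$. Their groups $G[\alpha r_i]$ are our $G_i$ for any fixed $\alpha\ge2$, once we replace $R$ by $\max\{R,\alpha\}$.

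They also assume that $\langle Q\rangle$ is normal and that $\operatorname{inj}Q$ is large, and some of their constants depend on the rationality of $Q$. We need none of this.

### 2.1. Additional conclusions

The next theorem gathers the supplementary conclusions in [TT, Theorems 2.8 and 2.10–2.12]. Put $r_{d'+1}=\infty$ and $G[\infty]=G$. Let $T_i$ and $\mathcal L_i=F_i\ltimes N_i$ be given by Theorem 2.1 for $G_i$.

**Theorem 2.4.** *In Theorem 2.2 we may also arrange the following, with $\zeta>0$ and all implied constants depending only on $C,d,\eta,R$.*

*(a) We have $\frac12d(d-1)+1\ge\operatorname{hdim}P_0>\dots>\operatorname{hdim}P_{d'}$.*

*(b) There are reals $a_{i,w}\ge0$, indexed by the integers $w\in[\dim P_i,\operatorname{hdim}P_i]$, such that $|S^m|\asymp\max_w a_{i,w}m^w$ for $r_i\le m<r_{i+1}$.*

*(c) For $r_i\le m<r_{i+1}$ we have $|S^m|\gg m^{\operatorname{hdim}P_i}$ and $|S^m|\gg m^{\dim P_i}|S|$.*

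*(d) Let $i<d'$, let $c$ be the class of $P_i$, and put $q=\max\{\zeta r_{i+1}^{c/(c-1)},r_i\}$, with $q=\infty$ if $c=1$. The image $Z$ of $\ker(G_i\to G[q])$ in $\mathcal L_i$ is central in $N_i$ and normal in $\mathcal L_i$. The quotient of $G[q]$ by the image of $T_i$ embeds discretely and cocompactly in the virtually connected-nilpotent Lie group $\mathcal L_i/Z$.*

*(e) If $G$ is finite and $P_i$ is not abelian, then $r_{i+1}\ll\operatorname{diam}_S(G)^{1/2}$.*

### 2.2. Balls of polynomial size

With two published results on approximate groups as further input, one application of these theorems gives the sharp polynomial-volume theorem [TT, Corollary 2.6].

**Corollary 2.5.** *Given integers $d\ge0$ and $R\ge1$, there are $\varepsilon(d,R)>0$ and $n_0^*(d,R)$ as follows. Suppose $|S^n|\le\varepsilon n^{d+1}|S|$ for some $n\ge n_0^*$. Then there are $d'\le d$, integers $r_0<\dots<r_{d'}$ with $n^{1/2}\le r_0\le n<r_1$, and $O_d(1)$-rational Lie progressions $P_0\subseteq\dots\subseteq P_{d'}$ in $O_d(1)$-upper-triangular form satisfying conclusions 1–5 and (a)–(e), with $C$ and $\eta$ deleted from all dependencies.*

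## 3. Background and notation

### 3.1. Subgroups of finite index

**Lemma 3.1.** *If $E\le G$ has finite index $k$, then $G=S^kE$. If $X\subseteq S^s$ is a transversal for $E$, then for all $m\in\mathbb N$*
$$S^{ms}\subseteq X(S^{3s}\cap E)^m,\qquad S^{ms}\cap E\subseteq(S^{3s}\cap E)^m.$$
*In particular, $S^{3s}\cap E$ generates $E$.*

*Proof.* The sets $S^iE$ increase strictly until they reach $G$. For the rest, iterate the inclusion $S^sX\subseteq X(S^{3s}\cap E)$. ∎

### 3.2. Nilpotent Lie groups

In this subsection and in Section 4, $N$ is a simply connected nilpotent Lie group of dimension $h\le d$, and implied constants may depend on $d$.

We use the following classical facts, due to Mal'cev; see [Ra, Chapter II] and [CG, Chapter 5].

- A lattice $\Lambda$ in $N$ spans $N$, has Hirsch length $h$, and projects to a lattice in $N/[N,N]$.
- A homomorphism from $\Lambda$ to a simply connected nilpotent Lie group extends to a Lie homomorphism $\phi$ on $N$. If $\phi(\Lambda)$ is a lattice, then $\phi$ is surjective and $\Lambda\cap\ker\phi$ is a lattice in $\ker\phi$.

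A basis $u_1,\dots,u_h$ is a *Mal'cev basis* if $[N,u_i]\subseteq\operatorname{Span}(u_{i+1},\dots,u_h)$ for all $i$. Every element of $N$ is then uniquely of the form $u_1^{t_1}\cdots u_h^{t_h}$, and we call the $t_i$ its *coordinates*. The basis is a Mal'cev basis *for* a lattice if that lattice is the set of points with integer coordinates.

The commutator relations in (2.1) collect every word in the $u_i$ into the form $u_1^{a_1}\cdots u_h^{a_h}$. Thus the generators of a raw Lie progression are a Mal'cev basis for its lattice, and these relations present that lattice.

**Lemma 3.2.** *If $Y$ spans $N$ and $x\ne1$, then some commutator $(x,y_1,\dots,y_p)$ with $0\le p<d$ and $y_i\in Y$ is central and non-trivial.*

*Proof.* A non-central element fails to commute with some $y\in Y$, and $N$ has class at most $d$. ∎

A *Lie norm* is a norm on $N$ satisfying $\|[x,y]\|\le\|x\|\|y\|$. For such a norm, the Baker–Campbell–Hausdorff formula gives
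$$\|xy-x-y\|\ll_a\|x\|\|y\|,\qquad\|(x,y)\|\ll_a\|x\|\|y\|\qquad(\|x\|,\|y\|\le a).\tag{3.1}$$

**Lemma 3.3.** *Suppose a Lie norm and a Mal'cev basis satisfy*
$$|t_i|\|u_i\|\le a\Big\|\sum_jt_ju_j\Big\|\qquad\text{for all $i$ and all $t\in\mathbb R^h$.}\tag{3.2}$$
*If $x=u_1^{t_1}\cdots u_h^{t_h}$ and $\|x\|\le a$, then $|t_i|\|u_i\|\ll_a\|x\|$ for all $i$.*

*Proof.* The coordinate $t_1$ is also the coefficient of $u_1$ in $x$, so $\|u_1^{t_1}\|\le a\|x\|$. By (3.1), $\|u_1^{-t_1}x\|\ll_a\|x\|$. Now repeat in $\operatorname{Span}(u_2,\dots,u_h)$. ∎

### 3.3. Mal'cev–Losert completions

The first part of the next lemma is essentially Mann's argument [Ma, Theorem 9.8].

**Lemma 3.4.** *In the setting of Theorem 2.1, the following hold.*

*(i) We have $[G:G^\circ]=|F|\le g(\dim N)$.*

*(ii) Let $x\in G$ and $p\in\mathbb N$. If $(y,\theta(x),\dots,\theta(x))=1$, with $p$ copies of $\theta(x)$, for all $y$ in a spanning subset of $N$, then $x\in G^\circ$.*

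*(iii) If $E\le G$ has finite index, $H\trianglelefteq E$ is finite, and $E/H$ is nilpotent, then $E\le G^\circ$ and $H\le T$.*

*Proof.* An automorphism of $N$ that is trivial on $N/[N,N]$ is unipotent, and so is trivial if it has finite order. Hence $F=\mathcal L/N$ acts faithfully on $N/[N,N]$. It preserves the image of $\Gamma$, which gives (i).

In (ii), $\theta(x)$ acts on $N/[N,N]$ unipotently and with finite order. It therefore acts trivially, and so lies in $N$.

For (iii), let $x\in E$ and let $y$ belong to the lattice $\theta(E)\cap N$. If $p$ is at least the class of $E/H$, then the commutator in (ii) lies in $\theta(H)\cap N$, which is trivial because $N$ is torsion-free. Hence $E\le G^\circ$, and then $\theta(H)=\theta(H)\cap N=\{1\}$. ∎

## 4. Lie progressions and Lie norms

### 4.1. From word balls to convex bodies

A *star* is a compact spanning set $U\subseteq N$ containing the identity such that $tU\subseteq U$ for $|t|\le1$. Let $\mathcal B(U)$ be the convex hull of all iterated Lie brackets of elements of $U$, including $U$ itself. By bilinearity, $\mathcal B(U)$ is the unit ball of a Lie norm.

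The following is a uniform form of Guivarc'h's description of balls [Gu]; compare [BG], [Ta, §4] and [TT, §4.2].

**Proposition 4.1.** *There is $\kappa=\kappa(d)\in\mathbb N$ such that, for every star $U$ and every $m\in\mathbb N$,*
$$U^m\subseteq\mathcal B(\kappa mU)\subseteq U^{O(m)}.$$
*In particular, $x^t\in U^{O(m)}$ whenever $x\in U^m$ and $|t|\le1$.*

*Proof.* By (3.1), we can choose $\kappa$ so that $\|xy\|\le\|x\|+\kappa\|y\|$ on the unit ball of any Lie norm. Put $V=\kappa mU$. In the norm with unit ball $\mathcal B(V)$, elements of $U$ have norm at most $1/\kappa m$. By induction, elements of $U^i$ have norm at most $i/m$ for $i\le m$. This is the first inclusion.

Let $B_i$ be the convex hull of the brackets of weight at least $i$ in elements of $V$. Take $x\in B_i$. By Carathéodory's theorem, $x$ is a sum of $d+1$ such brackets, since each convex coefficient can be absorbed into one entry. Let $y\in V^{O(1)}$ be the product of the corresponding group commutators.

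The Baker–Campbell–Hausdorff formula expresses $y^{-1}x$ as a Lie polynomial in the entries with $O(1)$ terms. All of them have weight greater than $i$ and coefficient $O(1)$. So $y^{-1}x\in aB_{i+1}\subseteq B_{i+1}^a$ for an integer $a\ll1$, and hence
$$B_i\subseteq V^{O(1)}B_{i+1}^{O(1)}.$$
Since $B_{d+1}$ is trivial and $V\subseteq U^{\kappa m}$, the second inclusion follows. The last assertion follows from convexity. ∎

### 4.2. From convex bodies to Lie progressions

**Proposition 4.2.** *Let $\Gamma$ be a lattice in $N$, and let $B$ be the unit ball of a Lie norm such that $\Gamma\cap B$ spans $N$. Then there is an $O(1)$-rational raw Lie progression $\tilde P$ in $O(1)$-upper-triangular form, with lattice $\Gamma$, such that*
$$\Gamma\cap B\subseteq\tilde P\subseteq B^{O(1)}.$$
*Moreover $|\tilde P|\asymp\operatorname{vol}(B)$, where $\operatorname{vol}$ is normalised so that $\Gamma$ has covolume $1$.*

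The analogue for additive lattices closed under the bracket is [TT18, Proposition 5.1]. Here we work directly in the group $\Gamma$. Using short elements to find central ones is an idea going back to Bieberbach, and it is also used to construct progressions in [BGT].

**Lemma 4.3.** *Under the hypotheses of Proposition 4.2, $\Gamma$ has a Mal'cev basis satisfying $\|u_i\|\ll1$ and satisfying (3.2) with $a\ll1$.*

*Proof.* We induct on $h$, the case $h=0$ being trivial. Let $\mu\le1$ be the least norm of a non-trivial element of $\Gamma$, and let $z$ be a shortest non-trivial *central* element of $\Gamma$. Lemma 3.2 and (3.1) give $\|z\|\le b\mu/2$ for some integer $b\ll1$. Give $\bar N=N/\mathbb Rz$ the quotient norm, which is again a Lie norm.

We claim that
$$\|\bar x\|\gg\|z\|\qquad\text{for all }x\in\Gamma\setminus\mathbb Rz.\tag{4.1}$$
Write $x=y+tz$ with $\|y\|=\|\bar x\|$. By Dirichlet's theorem there are integers $p$ and $1\le q\le b$ with $|qt-p|\le1/b$. Then $x^qz^{-p}=qy+(qt-p)z$ is a non-trivial element of $\Gamma$. So $\mu\le b\|y\|+\mu/2$, which proves (4.1).

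The image $\bar\Gamma$ is therefore a lattice in $\bar N$, and it satisfies the same hypotheses. Let $\bar u_1,\dots,\bar u_{h-1}$ be the basis given by induction. Adjusting by powers of $z$, choose lifts $u_i\in\Gamma$ with $\|u_i\|\le\|\bar u_i\|+\|z\|$. By (4.1), $\|u_i\|\ll\|\bar u_i\|$. Put $u_h=z$. Since $\Gamma\cap\mathbb Rz=\langle z\rangle$, this is a Mal'cev basis for $\Gamma$.

Now let $x=\sum t_iu_i$. For $i<h$ we have $|t_i|\|u_i\|\ll|t_i|\|\bar u_i\|\ll\|\bar x\|\le\|x\|$. The case $i=h$ follows from the triangle inequality. ∎

Rationality is automatic, by the following standard observation; see [EH] for related comparisons of lattices.

**Lemma 4.4.** *There is $q_h\in\mathbb N$, depending only on $h$, such that if $u$ is a Mal'cev basis for a lattice $\Gamma$, then $q_h\Gamma$ and all the $q_h[u_i,u_j]$ lie in $\Delta=\sum_i\mathbb Zu_i$.*

*Proof.* By induction, this holds for $\Gamma'=\Gamma\cap\operatorname{Span}(u_2,\dots,u_h)$. Conjugation by $u_1$ is a unipotent linear map $\sigma$ preserving $\Gamma'$, and
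$$\operatorname{ad}u_1=\sum_{p=1}^h(-1)^{p-1}(\sigma-1)^p/p.$$
Hence $h!\,q_{h-1}[u_1,u_j]\in\Delta$. Every element of $\Gamma$ is $u_1^ax$ with $a\in\mathbb Z$ and $x\in\Gamma'$, so the Baker–Campbell–Hausdorff formula now supplies a common denominator for $\Gamma$. ∎

*Proof of Proposition 4.2.* Take the basis from Lemma 4.3 and put $L_i=b/\|u_i\|$. For a large enough integer $b\ll1$ we have $L_i\ge1$, and Lemma 3.3 gives $\Gamma\cap B\subseteq P(u;L)$. Clearly $P(u;L)\subseteq B^{bh}$.

For $i<j$, both $[u_i,u_j]$ and $(u_i^{\pm1},u_j^{\pm1})$ lie in $\operatorname{Span}(u_{j+1},\dots,u_h)$ and have norm $O(\|u_i\|\|u_j\|)$. By (3.2) and Lemma 3.3, the numbers $a_k,b_k$ in (2.1) are therefore
$$O(\|u_i\|\|u_j\|/\|u_k\|)=O(L_k/L_iL_j).$$
The $a_k$ are integers, and the $b_k$ have bounded denominators by Lemma 4.4.

Finally, the coordinate map $t\mapsto u_1^{t_1}\cdots u_h^{t_h}$ has unitriangular Jacobian in the basis $u$, so the parallelepiped spanned by the $u_i$ has volume $1$. By (3.2), $\operatorname{vol}(B)\asymp\prod_iL_i\asymp|P(u;L)|$. ∎

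### 4.3. Real points and lattice points

Let $\tilde Q=P(u;L)\subseteq N$ be a raw Lie progression in $C$-upper-triangular form, with lattice $\Lambda$. Its *star* is
$$U=\{1\}\cup\{u_i^t:1\le i\le h,\ t\in\mathbb R,\ |t|\le L_i\}.$$
Note that $\tilde Q\subseteq U^d$. The Švarc–Milnor argument gives a converse; compare [TT, §4.2].

**Lemma 4.5.** *For all $m\in\mathbb N$ we have $\Lambda\cap U^m\subseteq\tilde Q^{O_C(m)}$.*

*Proof.* By (2.1), $\|\sum t_iu_i\|=Cd\sum|t_i|/L_i$ is a Lie norm. Elements of $U^{2d+1}$ have norm $O_C(1)$, so by Lemma 3.3 they have coordinates $O_C(L_i)$. Hence $\Lambda\cap U^{2d+1}\subseteq\tilde Q^{O_C(1)}$.

Reducing the coordinates modulo $1$ in turn shows that $N=\Lambda U^d$. Given $x_1\cdots x_m\in\Lambda$ with $x_i\in U$, write $x_1\cdots x_i=\lambda_iy_i$, where $\lambda_i\in\Lambda$, $y_i\in U^d$ and $y_0=y_m=1$. Then each $\lambda_{i-1}^{-1}\lambda_i=y_{i-1}x_iy_i^{-1}$ lies in $\Lambda\cap U^{2d+1}$, and the product of these elements is $x_1\cdots x_m$. ∎

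The next lemma is what will control finite subgroups.

**Lemma 4.6.** *If $K$ is the normal closure in $\Lambda$ of a set $Y\subseteq\Lambda\cap U^m$, then $\operatorname{Span}K\subseteq U^{O(m)}K$.*

*Proof.* Suppose $I$ is an ideal with $I\subseteq U^{O(m)}K$, beginning with the zero ideal. If $Y\not\subseteq I$, apply Lemma 3.2 in $N/I$ to an element of $Y\setminus I$, taking commutators with the $u_i$. This gives $z\in K\cap U^{O(m)}$ that is central and non-trivial modulo $I$.

Then $I+\mathbb Rz=\bigcup_tz^tI$ is a larger ideal. By Proposition 4.1,
$$z^tI=z^{t-\lfloor t\rfloor}Iz^{\lfloor t\rfloor}\subseteq U^{O(m)}K.$$
After at most $d$ steps we reach an ideal containing $Y$, and hence containing $K$. ∎

## 5. A structure theorem at a single scale

From now until Section 6.3 we assume the hypotheses of Theorem 2.2. Implied constants may depend on $C,d,\eta$, except that $O_d$ indicates dependence on $d$ alone.

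**Theorem 5.1.** *There is an integer $M=M(C,d,\eta)\ge\max\{2\eta,g(d)\}$ such that the following holds for every integer $s\ge Mn$. The group $\hat G=G[s]$ is virtually nilpotent of Hirsch length at most $d$, and $\hat Q\subseteq\hat G^\circ$.*

*Let $T,\theta,N,\Gamma$ be given by Theorem 2.1 for $\hat G$. There is a star $W\subseteq N$, a union of at most $d$ segments centred at the origin, with the following property. For every integer $t\ge s$, the body $B_t=\mathcal B(tW)$ contains a subset of $\Gamma$ spanning $N$, and*
$$\hat S^{3t}\cap\hat G^\circ\subseteq\theta^{-1}(B_t),\qquad\theta^{-1}(B_t^a)\subseteq\hat S^{O(at)}\quad(a\in\mathbb N).\tag{5.1}$$
*The preimage $\hat P(t)$ of the progression given by Proposition 4.2 for $B_t$ satisfies*
$$\hat S^{3t}\cap\hat G^\circ\subseteq\hat P(t)\subseteq\hat S^{Mt}.\tag{5.2}$$
*In particular, $T\subseteq\hat S^{Ms}$.*

Write $\tilde Q=P(u;L)$ for the raw progression underlying $Q$, and $\tilde N$, $\Lambda$ and $U$ for its Lie group, lattice and star. Put $E=\langle Q\rangle$ and $k=[G:E]$. Let $\pi:\Lambda\to E/H$ be the projector, which is surjective, and put $K=\ker\pi$. Fix a transversal $X\subseteq S^k$ for $E$.

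We first check that the hypotheses survive truncation. This is essentially [TT, Proposition 2.3].

**Lemma 5.2.** *If $s/n$ is large enough in terms of $C,d,\eta$, then the lift $\hat Q\subseteq G[s]$ is a Lie progression with underlying raw progression $\tilde Q$, and satisfies (2.2) in $G[s]$.*

*Proof.* For such $s$, any equation between products of $O(1)$ elements of $S^{O(n)}$ remains true for their lifts. Thus $\hat H$ is a subgroup.

Choose $y_i\in Q$ with $y_iH=\pi(u_i)$. Each $\hat y_i$ normalises $\hat H$. For $|a|\le CL_i$ we have $y_i^a\in Q^{2C}\subseteq S^{O(n)}$, so by induction on $|a|$ the lift of $y_i^a$ is $\hat y_i^a$. The $\hat y_i$ therefore satisfy the commutator relations (2.1) modulo $\hat H$. These relations present $\Lambda$, so $u_i\mapsto\hat y_i\hat H$ defines a projector. The resulting Lie progression consists of the lifts of the products $y_1^{a_1}\cdots y_h^{a_h}z$ with $|a_i|\le L_i$ and $z\in H$, and so it is $\hat Q$.

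Let $\hat E$ be the preimage of $E$ in $G[s]$, which has index $k$. Lifting (2.2) gives $\hat S^{3n}\cap\hat E\subseteq(\hat Q\cup\hat Q^{-1})^\eta$. By Lemma 3.1, $\hat E=\langle\hat Q\rangle$, and the lemma follows. ∎

The next lemma is a form of Reidemeister–Schreier rewriting. It replaces the coarse topology of [TT, §5].

**Lemma 5.3.** *If $s\ge\eta n$ and $G=G[s]$, then $K$ is the normal closure of $K\cap U^{O(s/n)}$.*

*Proof.* By Lemma 3.1 and (2.2), there is an integer $p\ll s/n$ such that every $a\in S^{3s}\cap E$ satisfies $aH=\pi(\lambda)$ for some $\lambda\in\Lambda\cap U^p$. Let $K'$ be the normal closure of $K\cap U^{3p}$ in $\Lambda$. Then $\sigma(a)=\lambda K'$ does not depend on the choice of $\lambda$. Moreover, $\sigma(aa')=\sigma(a)\sigma(a')$ whenever $a,a',aa'\in S^{3s}\cap E$.

For $y\in S^s$ and $x\in X$, write $yx=x'a$ with $x'\in X$ and $a\in S^{3s}\cap E$. Define a map $\rho(y)$ from $X\times\Lambda/K'$ to itself by
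$$\rho(y)(x,\omega)=(x',\sigma(a)\omega).$$
Then $\rho(1)$ is the identity, and $\rho(y)\rho(y')=\rho(yy')$ whenever $y,y',yy'\in S^s$. Hence $\rho(y_1)\cdots\rho(y_m)=\rho(y_1\cdots y_m)$ for every word in $S$ of length $m\le s$. Since $G=G[s]$, it follows that $\rho$ extends to an action of $G$.

Recall that $H\subseteq Q\subseteq S^s$. So $E=\langle Q\rangle$ preserves $\{1\}\times\Lambda/K'$, the subgroup $H$ acts trivially there, and $\pi(u_i)$ acts as left multiplication by $u_i$. Therefore $\pi(\lambda)$ acts as left multiplication by $\lambda$ for every $\lambda\in\Lambda$. Taking $\lambda\in K$ gives $K=K'$. ∎

*Proof of Theorem 5.1.* By Lemma 5.2 we may assume that $G=G[s]$ and drop the hats.

The centraliser of $H$ in $E$ is nilpotent and has finite index, so $G$ is virtually nilpotent. By Lemma 3.4(iii), $E\le G^\circ$ and $H\le T$. Thus $\theta\circ\pi$ maps $\Lambda$ onto a finite-index subgroup of $\Gamma$, and extends to a surjection $\phi:\tilde N\to N$. In particular, $\dim N\le d$.

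Since $T$ is finite, every element of $\Lambda\cap\ker\phi$ has a positive power in $K$. So $K$ spans $\ker\phi$, and Lemmas 5.3 and 4.6 give
$$\ker\phi\subseteq U^{O(s/n)}K.\tag{5.3}$$

Consider the star $V=\phi(U)$, noting that $\theta(Q)\subseteq V^d$. Every $y\in G^\circ$ can be written as $xa$ with $x\in X\cap G^\circ$ and $a\in E$. For such an $x$ there is $1\le p\le k$ with $x^p\in E$, and $x^p\in S^{k^2}\subseteq S^n$. Hence $\theta(x)^p\in V^{d\eta}$ by (2.2), and Proposition 4.1 gives $\theta(x)\in V^{O(1)}$.

We claim that, for all $m\in\mathbb N$,
$$\theta(S^{mn}\cap G^\circ)\subseteq V^{O(m)},\qquad\theta^{-1}(V^m)\subseteq S^{O(mn+s)}.\tag{5.4}$$
If $y=xa\in S^{mn}$, then $a\in(Q\cup Q^{-1})^{\eta m}$ by Lemma 3.1 and (2.2). This gives the first inclusion.

For the second, suppose $\theta(y)\in V^m$, and choose $\lambda\in\Lambda$ with $\pi(\lambda)=aH$. Then $\phi(\lambda)=\theta(a)\in V^{O(m)}$, so by (5.3)
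$$\lambda\in U^{O(m)}\ker\phi\subseteq U^{O(m+s/n)}K.$$
After multiplying $\lambda$ by an element of $K$, Lemma 4.5 gives $\lambda\in\tilde Q^{O(m+s/n)}$. Hence $a\in Q^{O(m+s/n)}\subseteq S^{O(mn+s)}$, which proves (5.4).

Now put $W=(b/n)V$, where $b\ll1$ is large enough. For $t\ge s$, Proposition 4.1 and (5.4) show that $B_t$ contains $V$ and $\theta(S^{3t}\cap G^\circ)$, and is contained in $V^{O(t/n)}$. In particular, it contains the elements $\phi(u_i)\in\Gamma$, which span $N$. The second inclusion of (5.4) completes (5.1), and (5.2) follows from Proposition 4.2. ∎

## 6. Proof of the main results

### 6.1. The chain of completions

Fix an integer $A=A(C,d,\eta,R)\ge(4R+4^d+1)M$. For Theorem 2.4 we also require $A\ge M'$, where $M'=M'(C,d,\eta)$ is defined in Lemma 6.3.

Call an integer $s\ge Mn$ *stable* if $G[s]=G[As]$. Equivalently, the kernel of $G[s]\to G$ meets $\hat S^{As}$ trivially. Let $h(s)$ be the Hirsch length of $G[s]$. For $s\ge Mn$ this is non-increasing and at most $d$. For $t\ge s$, we have $h(t)=h(s)$ exactly when $G[s]\to G[t]$ has finite kernel.

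**Lemma 6.1.** *For every integer $s\ge Mn$ there is a stable integer in $[s,(AM)^{d+1}s]$.*

*Proof.* By the pigeonhole principle, $h(t)=h(AMt)$ for some $t=(AM)^js$ with $0\le j\le d$. The kernel of $G[t]\to G[AMt]$ is then finite, so it lies in $\hat S^{Mt}$ by Theorem 5.1. It is therefore already killed in $G[Mt]$. Thus $Mt$ is stable. ∎

**Lemma 6.2.** *If $s$ is stable, then the kernel $D$ of $\hat G=G[s]\to G$ is contained in $\hat G^\circ$.*

*Proof.* Every coset of $\hat G^\circ$ meets $\hat S^s$, because $s\ge g(d)$. So it suffices to show that every $x\in\hat S^s\cap D\hat G^\circ$ lies in $\hat G^\circ$.

For $y\in\hat P(s)$, put $z=(y,x,\dots,x)$ with $d$ copies of $x$. The group $D\hat G^\circ/DT$ is a quotient of $\Gamma$, so it has class at most $d$. Hence $z\tau\in D$ for some $\tau\in T$. But $z\tau$ has length at most $(4^d+1)Ms\le As$, so it is trivial and $\theta(z)=1$. Now apply Lemma 3.4(ii). ∎

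*Proof of Theorem 2.2.* Choose a stable $s_0\ll_Rn$. Given $s_i$, put $D_i=\ker(G[s_i]\to G)$. If $D_i$ is trivial, stop and set $d'=i$. Otherwise, let $\ell_i>As_i$ be the least length of a non-trivial element of $D_i$, and choose a stable $s_{i+1}$ with $\ell_i\le s_{i+1}\ll_R\ell_i$.

An element of $D_i$ of length $\ell_i>Ms_i$ lies in no finite normal subgroup of $G[s_i]$, and it is trivial in $G[s_{i+1}]$. Hence $h(s_{i+1})<h(s_i)$, and the process stops with $d'\le d$.

Put $r_i=2Ms_i$. Stability gives $G[s_i]=G[r_i]=G[2Rr_i]$, which is conclusion 1. For $i<d'$ this group $G_i$ also equals $G[\ell_i-1]$, which gives conclusion 2.

Let $\hat P_i=\hat P(s_i)\subseteq G_i$, and let $P_i$ be its image in $G$. By Lemma 6.2, $P_i$ is a Lie progression generating $G_i^\circ/D_i$, with projector
$$\pi_i:\Gamma_i\cong G_i^\circ/T_i\longrightarrow G_i^\circ/D_iT_i.$$
Its rationality and upper-triangular form come from Proposition 4.2. Its dimension is $h(s_i)$, which gives conclusion 5.

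By Lemma 3.4(iii), the map $G_i\to G_{i+1}$ sends $G_i^\circ$ into $G_{i+1}^\circ$ and $T_i$ into $T_{i+1}$. Since $Ms_i\le s_{i+1}$, (5.2) gives $P_i\subseteq P_{i+1}$. Similarly, $\hat Q\subseteq\hat S^{s_0}\cap G_0^\circ$ gives $Q\subseteq P_0$.

For conclusion 3, note that $G/\langle P_i\rangle\cong G_i/G_i^\circ$. The first two assertions therefore follow from Lemmas 3.4(i) and 3.1, and any transversal $X_i\subseteq S^{g(\dim P_i)}$ lifts to a transversal $\hat X_i\subseteq\hat S^{s_i}$ for $G_i^\circ$. So $\hat X_i\hat P_i$ is a Mal'cev–Losert progression. By (5.2) and Lemma 3.1,
$$\hat X_i\hat P_i^m\subseteq\hat S^{mr_i}\subseteq\hat X_i\hat P_i^{2Mm}\qquad(m\in\mathbb N).$$
The projection to $G$ is injective on $\hat S^{Rr_i}$. It is thus injective on $\hat X_i\hat P_i^R$, and $\hat X_i\hat P_i$ is indeed the lift of $X_iP_i$.

It remains to prove conclusion 4. The projector $\pi_{d'}$ is injective, so let $i<d'$. Suppose $x,y\in\hat P_i^m$ agree modulo $D_iT_i$. Since $\hat P_i^m$ is a union of cosets of $T_i$, we may adjust $y$ within its coset so that $x^{-1}y\in D_i\cap\hat S^{mr_i}$. Hence $\pi_i$ is injective on $\tilde P_i^m$ whenever $mr_i<\ell_i$.

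On the other hand, a shortest non-trivial element of $D_i$ lies outside $T_i$, and it lies in $\hat P_i^{\lceil\ell_i/s_i\rceil}$ by Lemmas 6.2 and 3.1. Since $\ell_i>2r_i$, we obtain
$$\frac{r_{i+1}}{r_i}\ll_R\frac{\ell_i}{2r_i}\le\operatorname{inj}P_i<\frac{\ell_i}{s_i}\le\frac{r_{i+1}}{r_i}.\qquad∎$$

### 6.2. Proof of the additional conclusions

Fix $i$ and drop it from the notation, writing $\hat G=G_i$, $s=s_i$, $D=D_i$, and so on. Let $h$ and $c$ be the dimension and class of $N$, and let $\|\cdot\|_t$ be the Lie norm with unit ball $B_t$.

The set $\Sigma=\theta(\hat S^{3g(d)}\cap\hat G^\circ)$ generates $\Gamma$. Hence the set $\Sigma_w$ of commutators $(y_1,\dots,y_w)$ with $y_j\in\Sigma$ spans $\gamma_w(N)$ modulo $\gamma_{w+1}(N)$. For $y\in\Sigma$ and $t\ge s$, (5.1) gives $y^{\lfloor t/g(d)\rfloor}\in B_t$. So by (3.1),
$$\|v\|_t\ll t^{-w}\qquad(v\in\Sigma_w).\tag{6.1}$$

As in [TT, §4.9], centrality comes from commuting a long relation with a short element to obtain a short relation.

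**Lemma 6.3.** *If $i<d'$, there is an integer $t\gg_Rr_{i+1}$ with the following property. Whenever $1\le w\le c$ and $p\in\mathbb N$ satisfy $p^{c-w}\le t^w$, the set $\theta(D\cap\hat S^{pt})$ centralises $\Sigma_w$.*

*Proof.* Let $t\ge s$, $x\in D\cap\hat S^{pt}$ and $v\in\Sigma_w$. By Lemmas 6.2 and 3.1, $\theta(x)\in B_t^p$. Conjugation by an element of $B_t$ has the form $1+\nu$, where $\nu$ has operator norm at most $e-1$ and maps each $\gamma_j(N)$ into $\gamma_{j+1}(N)$. Expanding a product of $p$ such operators gives
$$\|\theta(x)^{-1}v\theta(x)\|_t\ll p^{c-w}t^{-w}\le1.$$
Thus $(v,\theta(x))\in\theta(D)\cap B_t^{O(1)}$. By (5.1), it is the image of an element of $D\cap\hat S^{M't}$, for some integer $M'=M'(C,d,\eta)$. This element is trivial if we take $t=\lfloor(\ell_i-1)/M'\rfloor$, which is at least $s$ because $A\ge M'$. ∎

*Proof of Theorem 2.4.* (a) The map $G_i\to G_{i+1}$ induces a homomorphism $\Gamma_i\to\Gamma_{i+1}$ whose image has finite index. So $N_{i+1}$ is a proper quotient of $N_i$, and has smaller homogeneous dimension. The upper bound follows from $\dim\gamma_w(N)\le d-w$ for $2\le w\le d$.

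(b) Put $f(t)=|T|\operatorname{vol}(B_t)$. We estimate this as in [Ta, §4]. The body $B_t$ is the convex hull of finitely many vectors $\pm t^w\beta$, where $\beta$ is a bracket of weight $w$ in the endpoints of $W$.

Choose $h$ of these vectors whose determinant has the largest absolute value. Then $B_t$ contains the cross-polytope on them, and by Cramer's rule it lies in the symmetric parallelepiped on them. So $\operatorname{vol}(B_t)$ is comparable to this determinant. An independent $h$-tuple has at most $\dim\gamma_w(N)$ members of weight at least $w$, so its total weight lies between $h$ and $\operatorname{hdim}N$. Thus $f$ is comparable to a maximum of monomials of the required form. In particular, $f(at)\ll_af(t)$.

Proposition 4.2 gives $|\hat P(t)|\asymp f(t)$. By (5.2) and Lemma 3.1, it follows that $|\hat S^m|\asymp f(m)$ for $m\ge r_i$. This settles the case $i=d'$. If $i<d'$ and $r_i\le m<r_{i+1}$, put $m'=\min\{m,\lfloor(\ell_i-1)/2\rfloor\}$. Then $m'\ge r_i$, $m'\gg_Rm$ and $|\hat S^{m'}|\le|S^m|\le|\hat S^m|$. Hence $|S^m|\asymp_Rf(m)$.

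(c) By the proof of (b), it suffices to prove the two bounds for $f(t)$ with $t\ge r_i$. Choose $v_j\in\Sigma_{w_j}$, ordered by weight, that give bases of the quotients $\gamma_w(N)/\gamma_{w+1}(N)$. They form a Mal'cev basis of $N$, and $\sum w_j=\operatorname{hdim}N$. The products $v_1^{a_1}\cdots v_h^{a_h}$ with integers $1\le a_j\le t^{w_j}$ are distinct, and they lie in $\Gamma\cap B_t^{O(1)}$ by (6.1). So $t^{\operatorname{hdim}N}\le|\hat S^{O(t)}|\ll f(t)$.

By (6.1), there is $\delta\le1$ with $\delta\ll1/t$ such that $\delta B_t$ contains $\Sigma$ and a subset of $\Gamma$ spanning $N$; when $t\ll1$ we simply take $\delta=1$. The body $\delta B_t$ is again the unit ball of a Lie norm, so Proposition 4.2 gives $|\Sigma|\ll\delta^h\operatorname{vol}(B_t)$. Therefore $|S|\le g(d)|T||\Sigma|\ll t^{-h}f(t)$.

(d) If $c\ge2$, apply Lemma 6.3 with $w=1$ and $p=\lfloor t^{1/(c-1)}\rfloor$. For small enough $\zeta$, it shows that the elements of $D$ of length at most $q$ map into the centre of $N$. If $c=1$, the same holds by Lemma 6.2.

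The normal closure of these images in $\theta(\hat G)$ is $Z$, which is therefore central in $N$ and normal in $\theta(\hat G)N=\mathcal L$. The stated quotient of $G[q]$ is $\theta(\hat G)/Z$. It is discrete and cocompact in $\mathcal L/Z$, whose identity component $N/Z$ has finite index.

(e) Since $G$ is finite, $\dim P_{d'}=0$, so $i<d'$. Let $\Delta=\operatorname{diam}_S(G)$. The group $\theta(D)$ is a lattice in $N$, and by Lemma 3.1 it is generated by $\theta(D\cap\hat S^{3\Delta})$.

Suppose the integer $t$ in Lemma 6.3 satisfied $t^2\ge3\Delta$. Taking $w=c-1$ and $p=t$, we would find that $\Sigma_{c-1}$ is central in $N$, contradicting the definition of $c$. Hence $r_{i+1}\ll_Rt\ll\Delta^{1/2}$. ∎

### 6.3. The polynomial-volume theorem

To produce an initial progression from a volume bound we use the same two inputs as [TT].

**Theorem 6.4** (Breuillard–Green–Tao [BGT, Corollary 11.5]). *If $|S^n|\le n^d|S|$ and $n\ge n_0^*(d)$, then there are $H\trianglelefteq E\le G$ such that $H\subseteq S^n$, $[G:E]\ll_d^*1$, and $E/H$ is nilpotent of class $O(d)$.*

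A *$K$-approximate group* is a finite symmetric set $Y\ni1$ such that $Y^2\subseteq ZY$ for some symmetric $Z$ with $|Z|\le K$. Let $x_1,\dots,x_r$ lie in a nilpotent group of class at most $c$, and let $L_1,\dots,L_r\in\mathbb N$. The associated *nilpotent progression* of rank $r$ is $P(u;L)$, where the $u_i$ are the basic commutators of weight at most $c$ in the $x_j$, and a commutator of multidegree $\chi$ has length $\prod_jL_j^{\chi_j}$.

**Theorem 6.5** (Tointon [To, Theorem 1.5]). *Let $Y$ be a $K$-approximate group in a nilpotent group of class at most $c$. There are a subgroup $H$ normalised by $Y$ and a nilpotent progression $P$ of rank $O_{K,c}(1)$ such that $Y\subseteq HP\subseteq Y^{O_{K,c}(1)}$.*

A nilpotent progression is a Lie progression of dimension $O_{r,c}(1)$ in $O_{r,c}(1)$-upper-triangular form [TT18, Propositions 3.4 and 4.4]. We recall why. The basic commutators are a Mal'cev basis for the free nilpotent group. Those of multidegree coordinatewise at least $\chi$ span the ideal of elements all of whose terms have multidegree at least $\chi$. So only indices $k$ with $L_k\ge L_iL_j$ occur in (2.1), and the coefficients depend only on $r$ and $c$.

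*Proof of Corollary 2.5.* Assume that $\varepsilon\le1$ and that $n$ is large. Apply Theorem 6.4 at radius $\lceil n^{1/2}\rceil$ with exponent $2d+2$, obtaining $H$ and $E$. Put $k=[G:E]$.

There are $\gg\log n$ integers $p\le n^{3/4}$ of the form $16^j\lceil n^{1/2}\rceil$. Since $|S^n|/|S|\le n^{d+1}$, one of them satisfies $|S^{16p}|\ll_d|S^p|$. As $n$ is large, $k^2\le p$. By Lemma 3.1, the set $Y=S^{3p}\cap E$ generates $E$, and
$$k|Y^5|\le|S^{16p}|\ll_d|S^p|\le k|Y|.$$

We now use Ruzsa's covering argument. A maximal set $Z\subseteq Y^4$ for which the translates $zY$ are disjoint has size $O_d(1)$, and satisfies $Y^4\subseteq ZY^2$. Thus $Y^2$ is an $O_d(1)$-approximate group.

Applying Theorem 6.5 in $E/H$ and pulling back gives a Lie progression $Q\subseteq E$, of dimension $O_d(1)$ and in $O_d(1)$-upper-triangular form, such that $Y\subseteq Q\subseteq S^{O_d(p)}$. So (2.2) holds at radius $p$ with $\eta\ll_d1$.

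Apply Theorems 2.2 and 2.4. Their constants do not involve $k$, and so they are effective. We have $p\le r_0\ll_{d,R}n^{3/4}$, so $r_0\le n$ for large $n$. Discard initial terms and relabel so that $r_0\le n<r_1$. By Theorem 2.4(c),
$$n^{\dim P_0}\ll_{d,R}|S^n|/|S|\le\varepsilon n^{d+1}.$$
For small enough $\varepsilon=\varepsilon(d,R)$, this forces $\dim P_0\le d$. The bounds on $d'$ and $\operatorname{hdim}P_0$ follow. ∎
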